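\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[A short proof of the algebraic Markov theorem]{A short proof of the algebraic Markov theorem for links in $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lambropoulou and Rourke classified the oriented links in a link complement, or in a closed $3$--manifold given by surgery, by explicit algebraic moves on the mixed braid groups $B_{m,n}$. We give a short proof which assumes no form of the Markov Theorem, not even the classical one. We move the vertices of a polygonal link continuously, pick one edge that turns against the braid direction, and replace it by a sawtooth until it turns back. Repeating this clears the whole isotopy of such edges. No diagrams or Reidemeister moves occur. Markov moves and band moves arise as a single geometric move, and the algebraic form of the band move is read off from the homomorphism that doubles a strand.
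\end{abstract}

\maketitle

\section{Introduction and Overview}

Braids give a complete description of the oriented links in $S^3$. Every link is a closed braid, as J.W.~Alexander showed \cite{A}. The theorem of A.A.~Markov \cite{Ma} says that two braids have isotopic closures exactly when they are related by conjugations and by adding or removing a last strand with one crossing. Proofs may be found in \cite{Bi}, \cite{Mo}, \cite{LR1}, \cite{T} and \cite{BM}.

\smallbreak

S.~Lambropoulou and C.P.~Rourke \cite{LR2} carried this description over to other $3$--manifolds. Fix a braid $B\in B_m$ with closure $\widehat B$. Let $V$ be either the complement $S^3\backslash\widehat B$, or the manifold $\chi(S^3,\widehat B)$ obtained by surgery on $\widehat B$ with integer framings $p_1,\ldots,p_m$. In the second case we take $B$ to be pure, as they do. Every closed, connected, oriented $3$--manifold has such a description.

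\smallbreak

Write $s_1,s_2,\ldots$ for the Artin generators, and read words from top to bottom. For $i<j$ the braid relations give
\begin{equation}\label{h}
h_{i,j}:=s_{j-1}\cdots s_{i+1}\,s_i\,s_{i+1}^{-1}\cdots s_{j-1}^{-1}
= s_i^{-1}\cdots s_{j-2}^{-1}\,s_{j-1}\,s_{j-2}\cdots s_i .
\end{equation}
This is the half twist about an arc that joins the $i$th and $j$th points and passes in front of those in between. The {\it mixed braid group} $B_{m,n}\subset B_{m+n}$ consists of the braids whose first $m$ strands form the identity of $B_m$. It is the fundamental group of the space of unordered configurations of $n$ points in a disc with $m$ punctures, and it is generated by
\[
a_i=h_{i,m+1}^2\quad(1\le i\le m),\qquad \sigma_j=s_{m+j}\quad(1\le j\le n-1);
\]
see \cite{Bi}, \cite{L}. An element $\beta\in B_{m,n}$ {\it represents} the link in $V$ formed by the last $n$ strands in the closure of $\beta B$. We write $B_{m,\infty}$ for the disjoint union of the groups $B_{m,n}$, $n\geq 1$.

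\bigbreak

\noindent{\bf The main results:} We prove Theorems 4 and 5 of \cite{LR2}, each in both of its forms. They are Theorems~\ref{complement} and~\ref{closed} of Section~3. The first says that isotopy in $S^3\backslash\widehat B$ is generated on $B_{m,\infty}$ by
\[
\alpha_1\alpha_2\sim\alpha_1\sigma_n^{\pm1}\alpha_2,\qquad
\alpha\sim\sigma_j^{\pm1}\alpha\sigma_j^{\mp1},\qquad
\beta\sim a_i^{\mp1}\beta\rho_i^{\pm1},
\]
where $\rho_i=Ba_iB^{-1}$. The second says that for $\chi(S^3,\widehat B)$ one has to add the combed band moves
\[
\beta_1\beta_2\ \sim\ \beta_1'\,t_{k,n}^{p_k}\,\sigma_n^{\pm1}\,\beta_2'\,r_k
\]
of Definition~\ref{band}. Apart from the facts about $B_{m,n}$ just quoted, we use only basic PL topology \cite{RS}: general position, uniqueness of regular neighbourhoods, and the fact that isotopic links are related by $\Delta$--moves (pushing an edge across a triangle).

\smallbreak

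The original proof rests on the geometric Markov Theorem of \cite{LR1}. There a braiding algorithm for diagrams is checked against each of its choices, each planar move and each Reidemeister move. The resulting braids are then parted, the band moves are brought to a normal form, and everything is combed.

We replace all this by one induction, given in Section~2. When the vertices of a polygon move, its edges keep their identity. So an edge that turns against the braid direction can be followed until it turns back. Throughout that time we replace it by a sawtooth, and the isotopy then has two turns fewer. As only one straight edge is treated at a time, sawteeth on different edges never have to be compared, and the fixed braid is merely a finite set of obstacles in each page. Surgery needs no separate argument, because the braid axis and the cores of the surgery tori are crossed by the same move. In Section~3 we write this move as a braid word. Section~4 contains examples and the case of non-pure surgery braids.

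\bigbreak

Several ingredients come from earlier work. Sawteeth are the tool of J.S.~Birman's proof \cite{Bi} of the classical theorem (see also the exposition \cite{BC}), and Lemmas~\ref{exist} and~\ref{indep} adapt her results on their existence and uniqueness. That proof goes on to lower the peaks in a chain of $\Delta$--moves, case by case. Lemma~\ref{turn} and the induction on turns take the place of that analysis. Orevkov and Shevchishin \cite{OS} work with the unbraided part of an entire isotopy, for transverse links. For closed $V$, our Theorem~\ref{geom} is an instance of the Markov Theorem for open books of Skora \cite{Sk} and Sundheim \cite{Su} (see also \cite{ABD}), which we do not use. In that setting it is known that a stabilization is a band sum with a meridian of the binding; see for example \cite{Me}. Diamantis and Lambropoulou \cite{DL} showed that one orientation of the band move suffices, and they used cabling to treat rational surgery. Finally, Lemma~\ref{Lmoves} puts into algebra an argument of R.~H\"aring-Oldenburg reported in \cite{LR2}.

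\section{Markov equivalence for closed mixed braids}

Let $D\subset\mathbb C$ be a closed round disc centred at $0$, let $S^1=\mathbb R/\mathbb Z$ have coordinate $\theta$, and put $W=D\times S^1$. The discs $D_\theta=D\times\{\theta\}$ are the {\it pages}. We obtain $S^3$ from $W$ by attaching a solid torus whose meridians are the circles $u\times S^1$, $u\in\partial D$. Its core is the {\it axis}. Fix real points $z_1<z_2<\cdots$ inside $D$, and draw $\widehat B$ as a polygonal closed braid inside $W$ that meets $D_0$ in $z_1,\ldots,z_m$.

If $V$ is closed, let $N_k$ be a thin tube around the $k$th component of $\widehat B$ that meets each page in a square. Draw the framing curve $\mu_k\subset\partial N_k$ as a polygonal closed $1$--braid that meets $D_0$ in a real point $U_k>z_k$.

We call the circles $u\times S^1$ and the curves $\mu_k$ {\it rims}, and orient them by increasing $\theta$. Let $C\subset V$ consist of the axis and, if $V$ is closed, the cores of the surgery tori. Then $V\backslash C$ is $W\backslash\widehat B$ with an open collar added, and {\it every rim is a meridian of $C$}.

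\smallbreak

In this section a link is an oriented polygonal link in $W\backslash\widehat B$ with specified vertices. An edge is {\it forward}, {\it level} or {\it backward} according as $\theta$ increases, is constant or decreases along it. A {\it closed braid} is a link whose edges are all forward.

\begin{defn}
A {\it motion} is a continuous movement of the vertices through links. A {\it deformation} is a motion during which no edge is level, or the subdivision of a forward edge, or its inverse. A {\it turn} is a motion during which just one edge becomes level, at just one moment, and passes there from forward to backward or the other way. Backward and turning edges are required to lie in the interior of $W$ and to be {\it short}, meaning that $\theta$ changes by less than $1$ along them.
\end{defn}

It is often convenient to draw forward edges level. Suppose that $K$ has level edges, but no component that lies in a page. The nearby links in which all these edges are tilted forward form a non-empty convex set. So they are deformations of one another, and we let $K$ stand for any of them. For the same reason, a motion in which the backward edges stay backward, and the others stay forward or level, yields a deformation.

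\begin{defn}\label{slide}
Let $U$ be a point on a rim $\mu$ that is disjoint from the link $K$. Let $\Delta$ be a polygonal disc in the page of $U$, disjoint from $\widehat B$, whose boundary is divided into three sides $PU$, $UQ$, $PQ$. Suppose that $K$ meets $\Delta$ just in the side $PQ$, running from $P$ to $Q$. If $\mu=\mu_k$, suppose also that $U=U_k$ and that $K\cup\Delta$ meets $N_k$ only in $U$. The {\it slide} over $\Delta$ replaces $PQ$ by the side $PU$, followed by $\mu$ and the side $UQ$. To keep the link embedded, we join $\mu$ just after $U$ and leave it just before $U$.

We write $K\approx K'$ if $K$ and $K'$ are related by deformations and slides, the slides being used in either direction.
\end{defn}

A slide is a band sum with a meridian of $C$, so it is an isotopy in $V$. Pushing $PQ$ across $\Delta$ towards $U$ is a deformation. Hence we may always assume that $\Delta$ is a small straight triangle, disjoint from the backward edges, and that $PQ$ is the only level edge. Such a slide is called {\it small}.

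\begin{lem}\label{chain}
Two closed braids that are isotopic in $V$ are joined by a finite chain of deformations, slides and turns.
\end{lem}

\begin{proof}
By general position the isotopy consists of isotopies in $V\backslash C$ and of moves in which a little arc passes through $C$. Such a move is a band sum with a meridian on a very thin tube around $C$. Its inverse is a band sum with the oppositely oriented meridian. So, reading the move backwards if necessary, we may suppose that the meridian is oriented like a rim. Expand the tube until the meridian is a rim. Then shrink the band along itself, dragging the link with it, until it is a small triangle as in Definition~\ref{slide}. The move has become a slide, up to isotopy in $V\backslash C$.

The remaining isotopies can be pushed into $W\backslash\widehat B$. Using $\Delta$--moves, we express them by motions and by insertions and deletions of vertices. An extra vertex can be carried through a motion, at a fixed ratio along its edge. It can also be carried through a slide, unless it lies on the arc that is replaced. So we may advance every insertion, and postpone every deletion, until it takes place on such an arc or on one of the two given braids, hence on a forward edge. Adding further vertices in the same way, we make the edges short, with at least three on each component.

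In the space of vertex positions each edge is level along a hyperplane, and these hyperplanes are distinct. After a small perturbation every motion runs in the interior of $W$ between its ends, and crosses the hyperplanes transversely and one at a time. It is then a sequence of deformations and turns.
\end{proof}

Our task is to remove the turns.

\begin{defn}
Let $e$ be a backward edge of $K$. A point $u\in\partial D$ is {\it visible} from $X\in e$ if the rim $u\times S^1$ and the level segment from $X$ to this rim meet $K\cup\widehat B$ only in $X$. If $X$ is an end of $e$, we also ask that the other edge at $X$ should not lie in the closed plane angle spanned by $e$ and the segment.

Let $u$ be visible from every point of a segment $PQ\subset e$, oriented like $e$. The {\it tooth} $PuQ$, with {\it tip} $u$, is the arc that runs level from $P$ to the rim $u\times S^1$, forward along the rim as far as the page of $Q$, and level to $Q$. A {\it sawtooth} on $e$ is a division $P_0,\ldots,P_r$ of $e$ together with teeth $P_{i-1}u_iP_i$ whose tips are distinct. We write $K^*$ for $K$ with $e$ replaced by a sawtooth.
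\end{defn}

Visibility is an open condition on $(K,X,u)$; the clause about the plane angle ensures this at the ends of $e$. Hence {\it a sawtooth persists, with the same tips, under small motions of $K$}. The link $K^*$ has one backward edge fewer than $K$. It is isotopic to $K$ in $V$, since the level segments from $PQ$ to the rim, together with the meridian disc bounded by the rim, form a disc between $PQ$ and $PuQ$.

\begin{lem}\label{exist}
If $K$ has at most one level edge, then every backward edge $e$ of $K$ has a sawtooth. If $K'$ is obtained from $K$ by a small slide, there is a sawtooth common to both links for which $K'^*$ is obtained from $K^*$ by the same slide.
\end{lem}

\begin{proof}
For the second statement, count $\Delta$ and $\mu$, and also $N_k$ if $\mu=\mu_k$, as further obstacles to visibility. In the page of a point $X\in e$ the obstacles are finitely many points and at most two compact convex sets: the level edge or $\Delta$, and the square of $N_k$. Each of these two blocks a closed arc of directions at $X$ of length less than $\pi$, so an open arc of directions remains. The other conditions exclude only finitely many directions, because $K$ meets only finitely many rims $u\times S^1$. Thus some $u$ is visible from $X$, and hence from a neighbourhood of $X$ in $e$. By compactness $e$ can be divided into segments that carry teeth. A small perturbation makes the tips distinct.
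\end{proof}

\begin{lem}\label{indep}
If $K$ has no level edge, then up to $\approx$ the link $K^*$ does not depend on the sawtooth chosen on $e$.
\end{lem}

\begin{proof}
Let $PuQ$ be a tooth of a sawtooth and $R$ an interior point of $PQ$. Let $v$ be visible from all of $PQ$ and different from all the tips. We claim that, with the rest of the link unchanged,
\begin{equation}\label{teeth}
PuQ\ \approx\ PvRuQ\ \approx\ PvQ .
\end{equation}
The lemma follows from this. Taking $v$ close to $u$, we can give two sawteeth the same division points and make all their tips distinct. We can then change one into the other, a tooth at a time.

Reversing both $\theta$ and the orientation of $K$ interchanges the two relations in \eqref{teeth}, so we prove the first. For $X\in PR$ let $\gamma_X$ be the level arc, made of two segments, from the rim of $v$ through $X$ to the rim of $u$. These arcs sweep out a disc $S$, which meets $K\cup\widehat B$ only in $PR$. It divides the slab between the pages of $R$ and $P$ into two sides. The edge of $K^*$ that arrives at $P$ meets $S$ only in $P$, so near $P$ it misses at least one of the sides. Just next to $S$ on that side there is therefore no obstacle.

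The arc $PvRuQ$ contains $\gamma_R$. Push $\gamma_R$ slightly into that side, keeping its ends fixed. Then carry it alongside $S$ to the page of $P$, through level arcs whose ends move along the two rims; the end on the rim of $v$ stops just short. This is a deformation. The final arc $\gamma$ and the arc $\gamma_P$ bound a thin disc $\Delta$ in the page of $P$. The link now runs from $P$ to the rim of $v$, once around that rim, and along $\gamma$ to the rim of $u$, after which it follows $PuQ$. This is the result of sliding the first edge of $PuQ$ over $\Delta$.
\end{proof}

\begin{lem}\label{turn}
Let $K_-$ and $K_+$ be links in a turn of the edge $e$, with $e$ forward in $K_-$ and backward in $K_+$. If $K_+$ is close enough to the moment of turning, then $K_-\approx K_+^*$.
\end{lem}

\begin{proof}
Let $K_0$ be the link at that moment. The page of $e$ meets $K_0\cup\widehat B$ in $e$ and in a finite set $Z$ disjoint from $e$. Choose a line in this page that is parallel neither to $e$ nor to a line through two points of $Z$. From each point of $e$, at least one of the two rays parallel to this line misses $Z$. So $e$ can be divided into segments $P_{i-1}P_i$, each the base of a half-strip of such rays that misses $Z$. Choose $u_i\in\partial D$ in the interior of the $i$th half-strip, with rim disjoint from $K_0$. The triangles with vertices $P_{i-1},u_i,P_i$ meet one another only in the division points. We may therefore slide over all of them, and we obtain a link $K'\approx K_-$.

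Now let $K_+$ be close to $K_0$. The level segments from its segment $P_{i-1}P_i$ to the rim of $u_i$ lie close to the $i$th triangle. The plane angles they span with $e$ are almost level, while the two edges adjacent to $e$ are not. So $u_i$ is visible from all of $P_{i-1}P_i$, and the $u_i$ are the tips of a sawtooth for $K_+$. Tilt the level edges of the teeth by moving their ends a distance $\varepsilon$ along the rims. Their projections to $D$ are disjoint except at endpoints, so one small $\varepsilon$ serves for all $K_+$ near $K_0$. As $K_+$ tends to $K_0$, the tilted link $K_+^*$ tends to $K'$. Hence it is a deformation of $K'$.
\end{proof}

These lemmas give the geometric form of the classification.

\begin{thm}[Markov Theorem for closed mixed braids]\label{geom}
Every oriented link in $V$ is isotopic to a closed braid. Two closed braids are isotopic in $V$ if and only if they are related by deformations and slides through closed braids.
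\end{thm}

\begin{proof}
For the first statement, put the link in general position inside $W$, with short edges, and replace its backward edges by sawteeth one after another. We have seen that deformations and slides are isotopies in $V$.

Conversely, join two isotopic closed braids by a chain as in Lemma~\ref{chain}, with small slides. We use induction on the number of turns. If there are none, no link of the chain has a backward edge and we are done.

Otherwise let $e$ be the edge that becomes backward at the first turn. Backward edges are never subdivided and are untouched by slides. So $e$ keeps its identity until a later turn makes it forward again. We rebuild the part of the chain between these two turns, with $e$ replaced by a sawtooth.

By Lemma~\ref{exist} each slide in this part gives a slide between the starred links. By the same lemma, persistence and compactness, each motion can be cut into finitely many pieces, at moments when no edge is level, so that one sawtooth persists along each piece. The edges of the teeth, once tilted, are forward throughout. So each piece gives a deformation or a turn of the starred links, according as it was a deformation or a turn. A subdivision of a forward edge does not affect the sawtooth. Where two consecutive steps use different sawteeth, we connect them by Lemma~\ref{indep}. Finally, Lemma~\ref{turn} connects the two ends of the rebuilt part to the rest of the chain. These connections contain no turns, so the new chain has two turns fewer.
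\end{proof}

\section{Markov equivalence for algebraic mixed braids}

We now express deformations and slides by words. Let $K$ be a closed braid on $n$ strands. Cut $\widehat B\cup K$ along $D_0$, and choose a path of configurations in $D\backslash\{z_1,\ldots,z_m\}$ from $\{z_{m+1},\ldots,z_{m+n}\}$ to $K\cap D_0$. Attaching this path at the top and its reverse at the bottom gives a braid $\beta B$ with $\beta\in B_{m,n}$. We call $\beta$ a {\it reading} of $K$. It represents the link $K$.

\begin{defn}\label{moves}
Let $\rho_i=Ba_iB^{-1}\in B_{m,n}$ be the {\it combing} of $a_i$ through $B$. For $\alpha,\alpha_1,\alpha_2,\beta\in B_{m,n}$ we consider the following moves.

\smallbreak
\noindent(1) {\it Algebraic $M$--move:} \ $\alpha_1\alpha_2\sim\alpha_1\sigma_n^{\pm1}\alpha_2\in B_{m,n+1}$.

\noindent(2) {\it Algebraic Markov conjugation:} \ $\alpha\sim\sigma_j^{\pm1}\alpha\sigma_j^{\mp1}$, \ $1\le j\le n-1$.

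\noindent(3) {\it Twisted loop conjugation:} \ $\beta\sim a_i^{\mp1}\beta\rho_i^{\pm1}$, \ $1\le i\le m$.

\noindent(L) {\it Algebraic $L$--move:} \ $\alpha_1\alpha_2\sim w^{-1}\alpha_1\sigma_n^{\pm1}\alpha_2\,w$, where $w=\sigma_n\cdots\sigma_i$ or $w=\sigma_n^{-1}\cdots\sigma_i^{-1}$. Here $1\le i\le n+1$ is the position of the new strand, and $w=1$ if $i=n+1$.
\end{defn}

\begin{rem}
In \cite[Definition 6]{LR2} the new crossing of an $L$--move is conjugated by a word in $\sigma_1,\ldots,\sigma_{n-1}$. We have absorbed that word into $\alpha_1$ and $\alpha_2$. (The words on its two sides must be mutually inverse; as printed there, their indices differ by one.)
\end{rem}

\begin{lem}\label{conj}
Moves {\rm(2)} and {\rm(3)} generate conjugation of $\beta B$ by $B_{m,n}$. The readings of a closed braid form one class under these moves, and this class does not change under isotopy through closed braids.
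\end{lem}

\begin{proof}
The group $B_{m,n}$ is generated by the $\sigma_j$ and the $a_i$, and we have $B\sigma_j=\sigma_jB$ and $Ba_i=\rho_iB$. This proves the first statement. Changing the path by a loop conjugates $\beta B$ by that loop, which is an arbitrary element of $B_{m,n}$. During an isotopy, extend the path by the track of $K\cap D_0$; the reading then stays constant.
\end{proof}

\begin{lem}\label{Lmoves}
The moves {\rm(L)} generate the same equivalence as {\rm(1)} and {\rm(2)}.
\end{lem}

\begin{proof}
A move (L) is a move (1) followed by moves (2), and (1) is the case $i=n+1$ of (L). To obtain (2), put $w_i=\sigma_n\cdots\sigma_i$ and $x=\sigma_{n-1}\cdots\sigma_{j+1}$. By \eqref{h} we have $w_jw_{j+2}^{-1}=x^{-1}\sigma_nx\sigma_j$. Therefore
\[
w_{j+2}^{-1}\,(\alpha x^{-1}\sigma_n x\sigma_j)\,w_{j+2}
=w_{j+2}^{-1}\,\alpha\,w_j
=w_j^{-1}\,(x^{-1}\sigma_nx\sigma_j\alpha)\,w_j .
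\]
The left side comes from $\alpha\sigma_j$ by a move (L), and the right side from $\sigma_j\alpha$. So $\alpha\sigma_j\sim\sigma_j\alpha$ for all $\alpha$, which is (2).
\end{proof}

Consider a small slide of a closed braid. If the rim is $\mu_k$, then $U=U_k$ lies in $D_0$. Otherwise we may assume that $U$ is the rightmost point of $D_0$. Indeed, $(W,\widehat B)$ is a mapping torus, and we can apply its suspension flow and a rotation near $\partial W$; these take pages to pages and preserve $\widehat B$. Let $\delta\subset D_0$ be the arc from $U$ to $z_{m+n}$ that runs in front of the points in between if $U=U_k$, and along the real axis otherwise.

\begin{lem}\label{twist}
Let $K'$ be obtained from a closed $n$--braid $K$ by such a slide, with rim $\mu$. After an isotopy through closed braids, $\widehat B\cup K$ is the closure of some $\beta B$, and $K'$ is the closed braid $K\cup\mu$ with a positive or negative half twist about $\delta$ inserted at the top. Every $\beta\in B_{m,n}$ occurs with both signs.
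\end{lem}

\begin{proof}
Cut just before the side $PQ$ is traversed, so that $P$ is one of the $n$ points of $K$ in $D_0$. In $K\cup\mu$ one point moves from $P$ to $Q$ while another rests at $U$. In $K'$ one point moves from $U$ to $Q$ and the other from $P$ to $U$. The difference is a half twist about the segment $UP$, whose sign is given by the orientation of the triangle.

Shrink $UP$ towards $U$ and stretch it out again along $\delta$. Then bring the other $n-1$ points to their base points in the complement of $\delta$, which is connected. This isotopy of $D_0$ can be chosen to fix $\partial D$, the points $z_1,\ldots,z_m$ and, if $\mu=\mu_k$, the square of $N_k$. Taper it off in the nearby pages to obtain the required isotopy. Conversely, in the closure of any $\beta B$ we may pull the last point along $\delta$ until it is close to $U$, and slide over a small triangle of either orientation.
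\end{proof}

\begin{thm}[Algebraic Markov Theorem for $S^3\backslash\widehat B$]\label{complement}
Two elements of $B_{m,\infty}$ represent isotopic oriented links in $S^3\backslash\widehat B$ if and only if they are related by finitely many moves {\rm(1)}, {\rm(2)}, {\rm(3)}, or equivalently by finitely many moves {\rm(L)}, {\rm(3)}.
\end{thm}

\begin{proof}
In Lemma~\ref{twist} the rim $u\times S^1$ is a trivial last strand, and the half twist about $\delta$ is $\sigma_n^{\pm1}$. So, by Theorem~\ref{geom} and Lemma~\ref{conj}, isotopy is generated by (2), (3) and the moves $\beta\sim\sigma_n^{\pm1}\beta$. The latter are cases of (1). They also imply (1), by the steps
\[
\alpha_1\alpha_2B\ \longrightarrow\ \alpha_2B\alpha_1\ \longrightarrow\
\sigma_n^{\pm1}\alpha_2B\alpha_1\ \longrightarrow\ \alpha_1\sigma_n^{\pm1}\alpha_2B,
\]
of which the first and last are conjugations as in Lemma~\ref{conj}. The second form follows from Lemma~\ref{Lmoves}.
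\end{proof}

For closed $V$ it remains to write down a slide along $\mu_k$. If $x\in B_{m+n}$ fixes each of the first $m$ endpoints, let $d_k(x)\in B_{m+n+1}$ be $x$ with its $k$th strand doubled. Pulling both ends of the new strand from position $k+1$ to the last position, in front of the others, gives the homomorphism
\[
\varphi_k(x)=g\,d_k(x)\,g^{-1},\qquad g=s_{m+n}\cdots s_{k+1}.
\]

\begin{defn}\label{band}
Put $\lambda_n=\sigma_n\cdots\sigma_1$, \ $t_{k,n}=\lambda_na_k\lambda_n^{-1}$ and $c=\lambda_{n-1}^{-1}\sigma_n^2\lambda_{n-1}$. For a word $\beta$ in the generators of $B_{m,n}$, let $\beta'\in B_{m,n+1}$ result from the substitutions
\[
a_i\mapsto ca_ic^{-1}\ \ (i<k),\qquad a_k\mapsto ca_k,\qquad a_i\mapsto a_i\ \ (i>k),\qquad \sigma_j\mapsto\sigma_j .
\]
Let $r_k\in B_{m,n+1}$ be the {\it combing of the parallel strand} through $B$, that is, $\varphi_k(B)=r_kB$. For $\beta_1,\beta_2\in B_{m,n}$ and $1\le k\le m$ we have the move

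\smallbreak
\noindent(4) {\it Combed algebraic band move:} \ $\beta_1\beta_2\sim\beta_1'\,t_{k,n}^{p_k}\,\sigma_n^{\pm1}\,\beta_2'\,r_k$.
\end{defn}

\begin{lem}\label{double}
For every $\beta\in B_{m,n}$ we have $\varphi_k(\beta)=\beta'$.
\end{lem}

\begin{proof}
It suffices to check the generators. For $k<j<m+n$ we have $d_k(s_j)=s_{j+1}$ and $gs_{j+1}g^{-1}=s_j$. So $\varphi_k$ fixes the $\sigma_j$ and the $a_i$ with $i>k$. For the others, doubling gives
\[
d_k(a_i)=h_{i,m+2}^2\quad(i<k),\qquad d_k(a_k)=h_{k,m+2}^2\,h_{k+1,m+2}^2 .
\]
Write $g=(\sigma_n\cdots\sigma_2)\,\sigma_1y$ with $y=s_m\cdots s_{k+1}$. For $i\le k$ the braid $y$ commutes with $h_{i,m+2}^2=\sigma_1a_i\sigma_1^{-1}$, since it involves only points strictly between the $i$th and the $(m+2)$nd. Also $yh_{k+1,m+2}y^{-1}=\sigma_1$ by \eqref{h}. Thus conjugation by $\sigma_1y$ takes $d_k(a_i)$ to $\sigma_1^2a_i\sigma_1^{-2}$ for $i<k$, and $d_k(a_k)$ to $\sigma_1^2a_k$. Finally $\sigma_n\cdots\sigma_2$ commutes with every $a_i$, and by \eqref{h} it conjugates $\sigma_1^2$ to $c$.
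\end{proof}

\begin{thm}[Algebraic Markov Theorem for $\chi(S^3,\widehat B)$]\label{closed}
Two elements of $B_{m,\infty}$ represent isotopic oriented links in $\chi(S^3,\widehat B)$ if and only if they are related by finitely many moves {\rm(1)}, {\rm(2)}, {\rm(3)}, {\rm(4)}, or equivalently by finitely many moves {\rm(L)}, {\rm(3)}, {\rm(4)}.
\end{thm}

\begin{proof}
We apply Theorem~\ref{geom}. Deformations and slides along the rims $u\times S^1$ give (1), (2), (3) as before. Apply Lemma~\ref{twist} to $\mu_k$, numbering the $m+n+1$ points of $D_0$ from left to right, so that $U_k$ is in position $k+1$. The untwisted parallel of the $k$th strand has linking number zero with it. So $\widehat B\cup K\cup\mu_k$ is the closure of $d_k(\beta B)\,s_k^{2p_k}$. By \eqref{h} the half twist about $\delta$ is $h_{k+1,m+n+1}=g^{-1}\sigma_ng$. To read $K'$ we move $U_k$ to the last position, which conjugates by $g$. Since $gs_k^2g^{-1}=t_{k,n}$, the result is $\sigma_n^{\pm1}\varphi_k(\beta B)\,t_{k,n}^{p_k}$. Up to conjugation by $B_{m,n+1}$, the slides along $\mu_k$ are therefore exactly the moves
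\[
\beta B\ \longrightarrow\ t_{k,n}^{p_k}\,\sigma_n^{\pm1}\,\varphi_k(\beta B)=t_{k,n}^{p_k}\,\sigma_n^{\pm1}\,\beta'\,r_kB,
\]
where we have used Lemma~\ref{double}. These are the moves (4) with $\beta_1=1$. As $\varphi_k$ is a homomorphism, they imply all the moves (4):
\[
\beta_1\beta_2B\ \longrightarrow\ \beta_2B\beta_1\ \longrightarrow\
t_{k,n}^{p_k}\sigma_n^{\pm1}\beta_2'\,r_kB\,\beta_1'\ \longrightarrow\
\beta_1'\,t_{k,n}^{p_k}\sigma_n^{\pm1}\beta_2'\,r_kB .
\]
Here again the first and last steps are conjugations as in Lemma~\ref{conj}. The second form follows from Lemma~\ref{Lmoves}.
\end{proof}

\section{Special Cases, Examples}

\noindent$\bullet$ {\bf The $3$--sphere.} For $m=0$, Theorem~\ref{complement} is the classical Markov Theorem. Its second form is the one-move theorem of \cite{LR1}.

\bigbreak

\noindent$\bullet$ {\bf Unlinks and connected sums of lens spaces $L(p_k,1)$.} Here $B=1$, so $\rho_i=a_i$ and $r_k=1$. Moves (2) and (3) give ordinary conjugation in $B_{m,n}$, and the band moves reduce to $\beta\sim t_{k,n}^{p_k}\sigma_n^{\pm1}\beta'$.

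\bigbreak

\noindent$\bullet$ {\bf The Hopf link.} Here $B=s_1^2$, with $d_1(B)=s_2s_1^2s_2$ and $d_2(B)=s_1s_2^2s_1$. We have $g=\lambda_ns_2$ for $k=1$ and $g=\lambda_n$ for $k=2$. Since $\lambda_n$ commutes with $B$,
\[
r_1=\lambda_n\,a_2\,\lambda_n^{-1},\qquad
r_2=\lambda_n\,s_1s_2^2s_1^{-1}\,\lambda_n^{-1}=\lambda_n\,a_2^{-1}a_1a_2\,\lambda_n^{-1}.
\]
These agree with the words found by combing in \cite[Section 4]{LR2}.

\bigbreak

\noindent{\bf Non-pure surgery braids.} If $B$ is not pure, the tube $N_k$ around a component may meet a page in several squares. The framing curve $\mu_k$ is then a closed braid on several strands, and we let $U_k$ be one of its points in $D_0$. In Section~2 this affects only the count of directions in Lemma~\ref{exist}. Take the tube so thin that, seen from any point outside it, the squares other than the nearest subtend less than $\pi/2$ in total. Take $\Delta$ so small that it subtends less than $\pi/2$ from $e$. The nearest square subtends less than $\pi$, so an open arc of directions still remains. Thus Theorem~\ref{geom} holds for every surgery braid. As in Lemma~\ref{twist}, a band move is then one half twist inserted in the closed braid $K\cup\mu_k$.

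\end{document}
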